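\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\halt}{\mathsf{halt}}

\title{Stability of random-access networks with buffer dynamics is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider CSMA networks with constant back-off rates, Poisson arrivals and exponential transmission times on arbitrary interference graphs. The stability condition is known when all nodes interfere, and mean-field analysis suggests an explicit condition for general graphs. We prove that no algorithmically checkable condition is exact. From any two-counter machine we construct a finite network of buffered and saturated nodes, with rational rates, that is positive recurrent if the machine halts and transient otherwise. It follows that in networks consisting of buffered nodes only, it is undecidable whether a given queue is stable. The protocol never looks at a queue length, except to see whether it is zero, and every part of the construction malfunctions at a positive rate. The computation survives because of an exact conservation law for differences of buffer contents and an encoding of counters that tolerates multiplicative errors.
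\end{abstract}

\section{Introduction}

\subsection{Background and related work}

Under the CSMA protocol a node waits for a random back-off time and then transmits, provided that none of its neighbors in an interference graph is active. If all nodes always have packets, the activity process is reversible and the throughputs are given by a product form \cite{BKMS,JW}. If packets arrive at random, nodes with empty buffers stay silent and the product form is lost. The first question about such a network is whether its queues are stable.

For a complete interference graph the answer is explicit. The network is a polling system, and its stability threshold is $\sum_i\lambda_i/\mu_i+\max_i\lambda_i/\nu_i=1$ \cite{CBLW,Down,VBLP}. For general graphs the question has remained open. Van de Ven et al.~\cite{VBLP} showed that it is not settled by comparing arrival rates with saturation throughputs. Laufer and Kleinrock~\cite{LK} proposed a criterion based on a product form with reduced back-off rates. Cecchi, Borst, van Leeuwaarden and Whiting~\cite{CBLW}, whose model we use, obtained the same criterion as the condition for a fixed point of a mean-field limit. They turned to this limit because the finite network appeared intractable, and proved positive recurrence for complete graphs. Bordenave, McDonald and Proutiere~\cite{BMP} obtained asymptotically exact stability regions under full interference and singled out partial interference as an open problem. Sufficient conditions for special topologies, in a slotted model, are given in \cite{SS}.

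The closest results to ours concern other models. Gamarnik~\cite{G02} proved, by a reduction from counter machines, that stability of constrained random walks is undecidable. Gamarnik and Katz did so for multiclass priority networks~\cite{GK09} and for the Skorokhod problem with a given initial state~\cite{GK15}. In these constructions the computation is carried out by deterministic dynamics. This is not possible in a CSMA network, where all clocks are exponential and the medium falls completely idle at a positive rate.

\subsection{Key contributions and paper organization}

We show that the intractability of the finite network is a theorem: its stability is undecidable. Besides the reduction from counter machines \cite{G02}, we borrow two general ideas. Instability is produced by a growing oscillation, as in \cite{LuK,RS}, and faulty computations are restarted with increasing budgets, as in \cite{Mayr}. Computation by error-prone Markov chains has also been studied in chemical kinetics \cite{SCWB}, where rates depend on population sizes.

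Section~\ref{s:model} describes the model and Section~\ref{s:main} states the results. Section~\ref{s:emu} shows that a CSMA network can emulate a general scheduler up to rare errors. In Section~\ref{s:comp} we design a scheduler that simulates a counter machine, and in Section~\ref{s:stab} we determine the stability of the resulting network. Section~\ref{s:conc} concludes. The network itself is constructed in Appendix~\ref{s:app}.

\section{Model description}\label{s:model}

\noindent{\it Interference graph.} A network consists of a finite undirected graph whose nodes are either \emph{buffered} or \emph{saturated}. Node $i$ has a back-off rate $\nu_i$, a transmission rate $\mu_i$ and, if it is buffered, an arrival rate $\lambda_i$. All rates are positive rational numbers.

\medskip\noindent{\it Network dynamics.} Packets reach the buffered nodes in independent Poisson streams, and $Q_i(t)$ is the number waiting at node $i$. A saturated node always has a packet. A node is \emph{blocked} while a neighbor transmits. An idle unblocked node that has a packet starts to transmit it at rate $\nu_i$, and the transmission ends at rate $\mu_i$. The queue lengths and the set of transmitting nodes form an irreducible Markov process. Without saturated nodes this is the model of \cite{CBLW} with one node per class. A saturated node describes a persistent session, or the eventual behavior of a buffered node with $\lambda_i>\mu_i$.

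\medskip\noindent{\it Counter machines.} A two-counter machine is a finite program acting on two nonnegative integers, initially zero. It can increment a counter, decrement a positive counter, branch on whether a counter is zero, and halt. It is undecidable whether a given machine halts \cite{Minsky}.

\section{Overview of the main results}\label{s:main}

\begin{theorem}\label{t:main}
There is an algorithm that maps every two-counter machine $\MM$ to a network which is positive recurrent if $\MM$ halts and transient otherwise. In particular, positive recurrence of CSMA networks is undecidable.
\end{theorem}

Saturated nodes can be dispensed with if one asks about individual queues.

\begin{corollary}\label{c:node}
No algorithm decides, given a network of buffered nodes started empty and a node $i$, whether the family $(Q_i(t))_{t\ge0}$ is tight.
\end{corollary}

The next corollary rules out every criterion that is derived from the graph by algebraic means, including those of product-form type.

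\begin{corollary}\label{c:formula}
No algorithm produces, from a graph and its set of saturated nodes, a formula built from integer polynomial inequalities in the rates, Boolean operations and real quantifiers that holds exactly when the network is positive recurrent.
\end{corollary}

The proof has to overcome four obstacles.
\begin{enumerate}
\item Saturated nodes behave reversibly, so they cannot execute a sequence of operations. We drive them with four lightly loaded buffered nodes and obtain an arbitrary finite automaton that makes rare errors.
\item The automaton forgets its state at a positive rate, so all long-term memory must reside in the buffers. Their drifts are only known approximately. We store numbers in combinations of queue lengths whose drift vanishes \emph{exactly}, whatever the automaton does.
\item Every operation on a stored number has a multiplicative error. We represent an integer by the height of a tower of exponentials.
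\item Positive recurrence concerns all initial states, including those that encode nonsense. An oscillator therefore erases and restarts the computation periodically. Its amplitude tends to shrink if the computation halts and to grow otherwise.
\end{enumerate}

Throughout, $\gamma=10^6$ and $\Gamma=\gamma^{10}$. Constants in $O(\cdot)$ depend on $\MM$ only. Given $\MM$, we choose $\eps>0$ small, then an integer $R$ large, then an integer $L$ large, and finally the rates. Each choice is governed by finitely many explicit estimates, none of which involves the running time of $\MM$. The construction is therefore effective.

\section{Emulation of a scheduler}\label{s:emu}

\subsection{Devices and schedulers}

\noindent{\it Devices.} Information is held by buffered \emph{data nodes}, whose contents are measured in a large unit. We use the same symbol for a node and its content. Data nodes are grouped into devices of two kinds. A \emph{register} is one node with inflow $1$, and forms a single column. A \emph{bank} has five nodes in three columns,
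\[
\{B\},\quad \{A_y,r_y\},\quad \{A_x,r_x\},\qquad\text{with inflows}\qquad 4,\quad(2,2),\quad(1,3).
\]
We call $B$ the \emph{base}, $A_y,A_x$ the \emph{fillers} and $r_y,r_x$ the \emph{reservoirs}. The content of a column is the sum over its nodes. \emph{Level} $j$ of a device consists of its first $j$ columns, and its content is the largest of their contents. A bank \emph{stores} the two values
\[
y=A_y+r_y-B,\qquad x=A_x+r_x-B .
\]

\noindent{\it Orders.} An order to a device is a rational amount $a\in[0,12]$ and, for a bank, a set $W\subseteq\{x,y\}$ of \emph{written} columns. In a \emph{nominal round} every node receives its inflow. Then the amount $a$, or as much as is available, is removed from each column, from the reservoir first. The reservoir of a written column is not served. We use the following orders.
\begin{itemize}
\item A register can be \emph{filled} ($a=0$), \emph{held} ($a=1$), or \emph{drained at speed $v$} ($a=1+v$).
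\item A bank can be \emph{closed} ($a=0$), \emph{drained at speed $v$} ($a=4+v$, $W=\emptyset$), or \emph{written on $W$} ($a=3$).
\end{itemize}
All speeds lie in $[1/\Gamma,8]$, and to \emph{clear} is to drain at speed $8$. When a bank is written its base gains $1$ per round. If the filler of a written column is empty, then it stays empty, and the stored value gains $1$ (for $y$) or $2$ (for $x$).

\medskip\noindent{\it Schedulers.} A scheduler has a binary \emph{flag} for each level and a \emph{countdown} $\kappa\in\{0,\dots,R\}$. A level is \emph{flagged} if its flag is $1$. The orders are a function of the flags and of $\kappa$. The next value of $\kappa$ is a function of its present value and the new flags.

\subsection{The emulation result}

We observe the network at stopping times $0=t_0<t_1<\cdots$ and call $[t_n,t_{n+1}]$ \emph{step $n$}. Let $\FF_n$ be the history at $t_n$. The \emph{cost} of a step is one plus the largest oscillation of a data node during it. Let $z$ be the result of a nominal round applied to the contents at $t_n$, under the orders given by the flags and countdown at $t_n$. Step $n$ is \emph{clean} if
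\begin{itemize}
\item its cost is at most $20$, and every node and column ends within $\eps$ of its content in $z$;
\item the new flag of a level is $0$ if the level has content $0$ in $z$, and $1$ if it has content at least $\eps$ in $z$;
\item the countdown is updated correctly.
\end{itemize}

\begin{proposition}\label{p:emu}
Given a scheduler and $\eps$, for all large $L$ one can construct a network whose buffered nodes are the data nodes and four further nodes, with the following property. From every initial state there are stopping times with $t_{n+1}-t_n\le10L^2$, adapted flags and countdown, and nonnegative variables $e_n\in\FF_n$ (the debt) and $\zeta_n\in\FF_{n+1}$ such that:
\begin{enumerate}
\item[(a)] If $e_n=\zeta_n=0$, then step $n$ and the $R+1$ preceding steps are clean, and $e_{n+1}=0$. We call such a step \emph{good}. Any other step is \emph{bad} and satisfies $e_{n+1}\le e_n+\zeta_n-\mathrm{cost}_n$.
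\item[(b)] $\mathbb P(\zeta_n>0\mid\FF_n)\le L^{-20}$ and $\mathbb E[\exp(\zeta_n/L^2)\mid\FF_n]\le1+L^{-9}$.
\item[(c)] For each stored value there is a martingale whose increments have conditional variance at most $L^{-20}$ per step. Over any stretch of steps in which neither the base nor the corresponding filler becomes empty, the value and the martingale change by the same amount, up to an error of at most $1$.
\item[(d)] The debt $e_0$ is a function of the backlog of the four further nodes and tends to infinity with it. This function, evaluated at time $t_n$, exceeds $e_n$ by at most a constant of the network.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{s:app}. Note that (c) covers bad steps too. In a good step, every level with content at least $1$ is flagged, and every unflagged level has content below $2\eps$.

\subsection{Pathwise estimates}

Consider a window of $H\ge1$ steps starting at a stopping time $n_0$, and put $\Delta=H^{2/3}$. The window is \emph{regular} if the martingales in (c) move by at most $\Delta$ in it, and $\sum_{n\le k<n'}\zeta_k\le\eps(n'-n)+\Delta$ for all $n\le n'$ in it.

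\begin{lemma}\label{l:reg}
Given $\FF_{n_0}$, the window is regular with probability at least $1-L^{-1}H^{-1/3}$.
\end{lemma}

\begin{proof}
By Doob's inequality the martingale condition fails with probability $O(L^{-20}H^{-1/3})$. If $H\le L^4$, all $\zeta_k$ vanish except with probability $HL^{-20}$. If $H>L^4$, we use that $\exp\bigl(L^{-2}\sum_{k\ge n}(\zeta_k-\eps)\bigr)$ is a supermartingale for each starting point $n$. The second condition then fails with probability at most $He^{-\Delta/L^2}\le He^{-H^{1/6}}$.
\end{proof}

In a regular window, (a) gives
\begin{equation}\label{e:debt}
e_n\le\bigl(e_{n_0}-(n-n_0)/2\bigr)^++\Delta ,
\end{equation}
as is seen by going back to the last time at which the debt was zero. The bad steps in $[n,n')$ cost at most $e_n+\sum_{n\le k<n'}\zeta_k$.

Call a set of steps \emph{sparse} if it contains the bad steps and its cost in every interval of $n$ steps is $O(\eps n+\Delta)$. The bad steps are sparse as soon as the first term in \eqref{e:debt} vanishes. If a device receives a fixed order outside a sparse set, then over $n$ steps it deviates from the nominal motion by $O(\eps n+\Delta)$. Indeed, the nominal map is nonexpansive in the coordinates (reservoir, column) for an unwritten column and (reservoir, filler) for a written one.

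\begin{lemma}\label{l:drain}
Suppose that a level has content $c$ and is from then on drained outside a sparse set. After $O(c+\Delta)$ steps its content remains $O(\Delta)$, and the steps at which it is flagged can be added to the sparse set. The constants in this conclusion do not depend on $c$.
\end{lemma}

\begin{proof}
Let $g=(\text{content}-\eps)^+$. In a good draining step, either the nominal content is zero, so that $g$ and the new flag are zero, or $g$ drops by at least $1/(2\Gamma)$. In any other step $g$ rises by at most twice the cost. For small $\eps$ it follows that $g$ reaches zero within $O(c+\Delta)$ steps, and that it is $O(\Delta)$ from then on. The number of later flagged steps in an interval is at most a constant times the sum of the initial value of $g$, the cost of the exceptional steps, and $1$.
\end{proof}

We use this lemma in cascade. Levels with content at least $1$ are flagged. This forces some other levels to be drained, so that they are unflagged outside a sparse set, which forces further levels to be drained.

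The next lemma has no error term of order $\eps n$, and this is essential.

\begin{lemma}\label{l:hold}
Let $u$ be a stored value exceeding a sufficiently large multiple of $\Delta$. Suppose that outside a sparse set either (i) the bank is closed, or is written on a set not containing the column of $u$, or (ii) the bank is drained at speed $1$ and we stop as soon as $B<1$. Then $u$ changes by $O(\Delta)$.
\end{lemma}

\begin{proof}
Choose $K=O(1)$ such that no step costs more than $K\Delta$, and the exceptional steps among any $n$ steps account for a loss of at most $n/4+K\Delta$. Suppose a node nominally gains at least $1$ in each non-exceptional step that it starts below $4K\Delta$. Then after $O(\Delta)$ steps it stays above $2K\Delta$ at the times $t_n$, and so never becomes empty.

In case (i) this applies to the base. In case (ii) the base exceeds $2K\Delta$ except in the last $O(\Delta)$ steps. It also applies to the filler, as long as $u$ has not lost half its value. Indeed, the column holds $B+u$, so if the filler is below $4K\Delta$ then the reservoir exceeds $12$ and absorbs all the service. Hence Proposition~\ref{p:emu}(c) applies outside $O(\Delta)$ initial and final steps, whose cost is $O(\Delta)$. In particular $u$ never loses half its value.
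\end{proof}

\section{A scheduler that simulates a counter machine}\label{s:comp}

We first define the scheduler for an arbitrary program. We then analyze one instruction, and finally write the program for $\MM$.

\subsection{The scheduler}

A \emph{program} is a finite set of instructions, including an initial instruction and $\halt$. An instruction $s\ne\halt$ specifies
\begin{itemize}
\item a set of \emph{live} banks, a live \emph{source} and a non-live \emph{target};
\item two \emph{gains} $g_1,g_2\in[1,\gamma^9]$ and a \emph{stamp} $W\in\{\emptyset,\{x\},\{x,y\}\}$;
\item two successors $s_0,s_1$, possibly equal, for which the target replaces the source as a live bank.
\end{itemize}
The successor relation has no cycle of length one or two.

The \emph{processor} consists of the banks, a \emph{token} register for each instruction, and two \emph{latch} registers $\ell_0,\ell_1$. There are three more registers $m_1,m_2,m_3$. Let $\cS$ be the processor together with $m_2$, and let its content be the largest content of its levels. Let $f_1,f_3$ be the flags of $m_1,m_3$, and let $f_\cS=1$ if some level of $\cS$ is flagged. The countdown is set to $R$ when $f_\cS=0$, and otherwise decreases by one until it is zero.

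\medskip\noindent{\it Modes.} The orders depend on the mode as follows.
\begin{center}
\begin{tabular}{llllll}
mode & flags & $m_1$ & $m_2$ & $m_3$ & processor\\\hline
run & $f_1=1,\ f_3=0$ & drain at $v$ & fill & clear & see below\\
erase & $f_\cS=1,\ f_1=0$ & clear & drain at $1$ & fill & clear\\
load & $f_3=1,\ f_\cS=0$ & fill & clear & drain at $1$ & clear
\end{tabular}
\end{center}
Here $v=8$ if the token of $\halt$ is flagged, and $v=1/8$ otherwise. If the three flags are equal, everything is cleared. Note that
\begin{equation}\label{e:modes}
f_1=1\Rightarrow m_3\text{ is drained},\quad
f_\cS=1\Rightarrow m_1\text{ is drained},\quad
(f_3=1\text{ or }f_1=0)\Rightarrow\cS\text{ is drained}.
\end{equation}

\noindent{\it The processor in run mode.} If $\kappa>0$, the initial token is filled, its live banks are written on $\{x,y\}$, and the rest of the processor is cleared.

Let $\kappa=0$, and let $F$ be the set of instructions with flagged tokens. We \emph{execute} $s\ne\halt$ if $F=\{s\}$ or $F=\{s,s_i\}$ for some $i$. The \emph{stage} is then the number of leading zeros among the three flags of the source, and the orders are as follows.
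\begin{center}
\begin{tabular}{clll}
stage & source & target & $(\ell_0,\ell_1)$\\\hline
0 & drain at $1$ & clear & (clear, clear)\\
1 & drain at $1/g_1$ & write on $\{x,y\}$ & (fill, hold)\\
2 & drain at $1/g_2$ & write on $\{x\}$ & (hold, fill)\\
3 & clear & write on $W$; close if $W=\emptyset$ & arbitrate
\end{tabular}
\end{center}
The other live banks are closed and the remaining banks are cleared. If nothing is executed, all banks are cleared and the latches arbitrate. To \emph{arbitrate} is to drain both latches at speed $1$ if both are flagged. Otherwise the flagged latch ($\ell_0$ if there is none) is filled and the other is cleared.

All tokens are cleared, with three exceptions.
\begin{enumerate}
\item[(T1)] If $F=\{\halt\}$, its token is filled.
\item[(T2)] If $s$ is executed in stage 3, $\ell_i$ is the only flagged latch and $F\subseteq\{s,s_i\}$, then the token of $s$ is drained at speed $1/\Gamma$ and that of $s_i$ is filled.
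\item[(T3)] If $F=\{s\}$ and neither (T1) nor (T2) applies, the token of $s$ is held.
\end{enumerate}
These rules imply the following observation.
\begin{quote}
$(*)$\quad If $s\in F$, every token other than those of $s,s_0,s_1$ is drained. The token of $s_i$ is drained unless (T2) applies to $s$ and $s_i$.
\end{quote}

\subsection{Execution of an instruction}

A \emph{reliable run} starts at a step $n_0$ in run mode with $f_\cS=0$. We require that the next $R$ steps are good and that the windows of lengths $1,2,4,\dots$ starting at $n_0$ are all regular. Statements about the run are understood to hold as long as $m_1\ge1$.

We say that $s$ is \emph{in position with size} $T\ge R/2$ if
\begin{enumerate}
\item[(P1)] its token holds $T$, at most $2T$ steps have passed since $n_0$, each live bank has $B\ge T/2$, and the other tokens, the non-live banks and $m_3$ hold $O(T^{2/3})$;
\item[(P2)] each live bank satisfies $T^{3/4}\le y$ and $3y/2\le x\le3T$.
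\end{enumerate}
After the first $R$ steps of a reliable run, the initial instruction is in position with $T\approx R$, $y\approx R$ and $x\approx2R$. Here and below, $\approx$ denotes equality up to a factor $1\pm0.005$.

\begin{lemma}\label{l:instr}
In a reliable run, let $s\ne\halt$ be in position with size $T$. Let its source store $(y,x)$, and put $\tau_1=g_1y$ and $\tau_2=g_2(x-y)$. Then some successor $s_i$ comes to satisfy (P1), with the same constants and with size $T'\approx\Gamma T$. We call $i$ the outcome. Moreover:
\begin{enumerate}
\item[(i)] the values in the other live banks change by $O(T^{2/3})$;
\item[(ii)] the target stores $y'\approx\tau_1$ and $x'\approx2(\tau_1+\tau_2)$, except that $y'\approx T'$ if $y\in W$ and $x'\approx2T'$ if $x\in W$;
\item[(iii)] outcome $0$ implies $\tau_2\le2\tau_1$, and outcome $1$ implies $\tau_1\le2\tau_2$;
\item[(iv)] unless $s_i=\halt$, the token of $\halt$ is flagged in $O(\eps T+T^{2/3})$ steps.
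\end{enumerate}
\end{lemma}

\begin{proof}
Use the window from $n_0$ whose length is a power of two in $[4\Gamma T,8\Gamma T]$. Then $\Delta=O(T^{2/3})$, and $\Delta\le\eps y$ because $R$ is large. By \eqref{e:modes} and Lemma~\ref{l:drain}, the mode is run outside a sparse set. Hence $m_2$ stays above $1$, and $\kappa=0$ in all good steps.

While the token of $s$ is at least $1$, $(*)$ and Lemma~\ref{l:drain} show that $F\subseteq\{s,s_0,s_1\}$ outside a sparse set. While in addition the source has content at least $1$, or both latches have, we even get $F=\{s\}$ outside a sparse set. The token of $s$ is then held and changes by $O(\eps T)$ in total. We follow the stages.

\emph{Stage 0} lasts until the base of the source falls below $1$. This base starts between $T/2$ and $9T$ and drains at speed $1$. The latches hold at most $2.1T$ and drain at speed $8$, so they hold $O(\Delta)$ at the end, as does the target. By Lemma~\ref{l:hold}, the other two columns of the source then hold $y+O(\Delta)$ and $x+O(\Delta)$.

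\emph{Stage 1} lasts until level 2 of the source falls below $1$. The source is drained in every stage, so level 1 is flagged only on a sparse set. The duration is thus $(1+O(\eps))\tau_1$. The fillers of the target stay nominally empty, so it ends up storing $\tau_1$ and $2\tau_1$, up to factors $1+O(\eps)$.

\emph{Stage 2} lasts until level 3 falls below $1$. The last column starts at $x-y+O(\eps y)$, and $x-y\ge y/2$, so the duration is $(1+O(\eps))\tau_2$. The target's $x$ grows to $(1+O(\eps))\,2(\tau_1+\tau_2)$. Its $y$ changes by $O(\Delta)$, by Lemma~\ref{l:hold}. The latches now hold $\tau_1$ and $\tau_2$, up to $O(\eps(\tau_1+\tau_2))$.

\emph{Stage 3.} If $s\in F\subseteq\{s,s_0,s_1\}$, then either $s$ or nothing is executed, and the source is drained. So outside a sparse set the source is unflagged and the latches arbitrate. They fall at equal speed until one is below $1$. If $\tau_1>2\tau_2$ or $\tau_2>2\tau_1$, the other still holds a fixed fraction of its content at that moment.

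The proof of Lemma~\ref{l:drain} applies to $\min(\ell_0,\ell_1)$. It shows that from then on the minimum is $O(\Delta)$, and that both latches are flagged only on a sparse set. In the remaining steps $\max(\ell_0,\ell_1)$ gains $1-O(\eps)$. Hence after $O(\Delta)$ further steps one latch $\ell_i$ stays above $1$, and the other is flagged only on a sparse set. This proves (iii).

By $(*)$, rule (T2) now applies to $s_i$ outside a sparse set. The token of $s$ falls below $1$ after $(1+O(\eps))\Gamma T$ steps, in which the token of $s_i$ is filled. All earlier stages together take at most $10\gamma^9T=10^{-5}\Gamma T$ steps. This gives $T'$, the bound on the elapsed time, the bounds on the bases, and the stamped values in (ii). The unstamped values and (i) follow from Lemma~\ref{l:hold}, and (iv) follows from $(*)$.

Finally, during this last long period we can apply Lemma~\ref{l:drain} afresh to $m_3$, then to the other tokens, and then to the source and the non-live banks. Its constants do not depend on the initial contents, so those in (P1) are reproduced.
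\end{proof}

\subsection{The program}

Banks are used in pairs whose members alternate as source and target. A pair thus acts as one variable, with \emph{ratio} $\rho=x/y$. By Lemma~\ref{l:instr}(i) and the geometric growth of $T$, an idle variable changes in total by $O(T^{2/3})$, where $T$ is the current size. As long as $y\ge T^{3/4}$, this is negligible compared with $y$, however long the variable is idle. An unstamped instruction then has the effect
\begin{equation}\label{e:ratio}
\rho'=(1\pm0.03)\Bigl(2+2\,\frac{g_2}{g_1}(\rho-1)\Bigr).
\end{equation}
Together with Lemma~\ref{l:instr}(ii), this shows that the bounds $3y/2\le x\le3T$ are preserved. The bound $y\ge T^{3/4}$ will be ensured by restarts.

\medskip\noindent{\it Noisy counters.} We take a fixed number of variables as counters, with \emph{value} $\log_2\rho$. A counter is \emph{zero} if its value is at most $3$, which can be achieved by the stamp $\{x,y\}$ with gains $(2,2)$. Let INC have gains $(2,32)$ and DEC gains $(32,2)$. By \eqref{e:ratio} and Lemma~\ref{l:instr}(iii):
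\begin{itemize}
\item INC adds between $3$ and $6$;
\item DEC with outcome $1$ subtracts between $1$ and $4$;
\item DEC has outcome $0$ only at values at most $6$, and then leaves the counter zero.
\end{itemize}
If DEC is repeated on a value $X\ge12$ until the outcome is $0$, the outcome $1$ occurs between $X/8$ and $X$ times. This yields three subroutines.

A \emph{transfer} performs six INCs on one or two zero counters for each outcome $1$. It zeroes $X$ and produces values in $[2X,40X]$.

An \emph{exponentiation} puts a value in $[12,27]$ into a zero counter $Z$ by four INCs. For each outcome $1$ on $X$ it transfers $Z$ away and back, and at the end it transfers $Z$ to $X$. The new value lies in $[2^{X/4},2^{12X}]$.

A \emph{comparison} of $X$ and $Y$ transfers each to two counters and one of these back. This multiplies $X$ and $Y$ by factors in $[4,1600]$. It then applies DEC alternately to the remaining copies, notes which one gives outcome $0$ first, and zeroes the other. The answer is correct if $X/Y$ or $Y/X$ exceeds $200$.

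\medskip\noindent{\it Exact counters.} A \emph{lift} is an exponentiation, possibly preceded by one comparison. It maps $X$ into $[2^{X/4},2^{KX}]$ with $K=19200$. We start three counters $X_0,X_1,X_2$ by $40$ INCs each, so that their values lie in $[120,243]$. Let $h_i$ be the number of lifts applied to $X_i$. We claim that
\begin{equation}\label{e:tower}
h_i>h_j\quad\Longrightarrow\quad X_i\ge8KX_j .
\end{equation}
After its first $h_i-h_j$ lifts, $X_i$ is at least $2^{30}\ge8K\cdot243$. The inequality $u\ge8Kw$ is preserved when both $u$ and $w$ are lifted, because $2^{u/4}\ge2^{2Kw}\ge8K\,2^{Kw}$. This proves \eqref{e:tower}.

We represent the counters $c_1,c_2$ of $\MM$ by $h_i=h_0+2c_i-1$, starting with one lift of $X_0$. To increment $c_i$ we lift $X_i$ twice, and to decrement it we lift the other two counters twice. To test $c_i$ we compare $X_i$ with $X_0$ and then exponentiate all three counters. Since $c_i=0$ exactly when $h_i<h_0$, and $h_i\ne h_0$ always, \eqref{e:tower} shows that the test is correct. If $\MM$ halts, the program goes to $\halt$. The number of instructions needed for $k$ steps of $\MM$ is bounded by a function of $k$.

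\medskip\noindent{\it Restarts.} One more variable serves as a \emph{monitor}. Nine out of every ten consecutive instructions act on it, with gains $(\gamma^9,1)$, and the tenth is available for the counters. When a monitor instruction has outcome $0$, the program restarts. It stamps all counters with $\{x,y\}$, then stamps the monitor with $\{x\}$, and begins the simulation of $\MM$ anew. Monitor outcomes are ignored during these $O(1)$ instructions. The program is finite, and it has no short cycles because it keeps track of the position modulo ten.

\begin{proposition}\label{p:run}
Consider a reliable run. If $\MM$ halts, there is a number $n^*$, depending only on $\MM$ and $R$, such that the token of $\halt$ is flagged in all good steps after $n_0+n^*$. If $\MM$ does not halt, it is flagged in $O(\eps n+n^{2/3})$ of the first $n$ steps.
\end{proposition}

\begin{proof}
We verify inductively that $y\ge T^{3/4}$ for all variables. Over ten instructions the monitor's $y$ is multiplied by $\gamma^{81}$ and $T$ by $\gamma^{100}$, each up to a factor $1\pm0.1$. Initially $y\approx T\approx R$. Hence for the monitor $y\ge T^{0.8}$, and $T/y\to\infty$ at a guaranteed geometric rate.

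Suppose that the monitor is stamped at size $T_*$. Its ratio is then about $2T_*/y$, and at most $3T_*^{0.2}$. By \eqref{e:ratio} and Lemma~\ref{l:instr}(iii), each outcome $1$ divides the ratio by a factor between $\gamma^8$ and $\gamma^9$, and outcome $0$ requires a ratio of at most $4\gamma^9$. The number $k$ of outcomes $1$ before the next restart therefore satisfies $\gamma^{8k}\le3T_*^{0.2}$, and tends to infinity with $T_*$.

Until that restart is complete, $T=O(T_*\gamma^{11.2k})=O(T_*^{1.28})$. The $y$ of a counter is at least a constant times $T_*$ when it is stamped, and every later use increases it. Since $1.28\cdot\frac34<1$ and $R$ is large, $y\ge T^{3/4}$ holds for the counters too.

Thus Lemma~\ref{l:instr} applies to every instruction. The run consists of correct simulations of $\MM$ whose lengths tend to infinity. If $\MM$ halts, then $\halt$ is reached after a bounded number of instructions, and by $(*)$ and (T1) its token keeps growing. Otherwise we sum Lemma~\ref{l:instr}(iv) over the instructions. For the instruction in progress we use the sparseness established in its proof.
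\end{proof}

\section{Positive recurrence and transience}\label{s:stab}

We now take the network that Proposition~\ref{p:emu} provides for this scheduler.

\subsection{Cycles}

A \emph{launch of size $M$} is a step at which $m_3=M$, while the debt and all other data contents are at most $M^{3/4}$.

\begin{lemma}\label{l:cycle}
Consider a launch of sufficiently large size $M$. If the window of the next $\lceil20M\rceil$ steps is regular, it contains a launch of size $M'\in[M/9,9M]$, and until then the data nodes are never all empty. With conditional probability at least $0.99$ the window is regular and
\[
M'\le M/7\quad\text{if $\MM$ halts},\qquad M'\ge7M\quad\text{if $\MM$ does not halt}.
\]
\end{lemma}

\begin{proof}
We apply \eqref{e:debt}, \eqref{e:modes} and Lemma~\ref{l:drain}. All statements about modes hold outside a sparse set, after an initial $O(M^{3/4})$ steps.

While $m_3\ge1$, the group $\cS$ is drained and the mode is load. It ends with $m_1\approx M$. While $m_1\ge1$, the register $m_3$ is drained and the mode is run. Whatever the processor does, this period has a length $d$ between $M/8$ and $8M$, up to a factor $1+O(\eps)$. It ends with $m_2\approx d$ and with processor columns below $5d$. While $m_2\ge1$, the register $m_1$ is drained and the mode is erase. The processor is cleared at speed $8$, well before $m_2$ is exhausted. This period ends in a launch of size $M'\approx d$, which proves the first claim.

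If the run is reliable, then Proposition~\ref{p:run} gives $d\approx M/8$ when $\MM$ halts and $d\approx8M$ when it does not. In the first case we use that $M$ is large compared with $n^*$. It remains to show that the run is reliable with high probability.

For each $k$ with $L^4\le2^k\le M/2$, let $n_k$ be the first step of the load period at which $m_3\le2^k$. By Lemma~\ref{l:reg}, the windows of length $2^k$ starting at the times $n_k$ are all regular, except with probability $O(1/L)$. On this event, downward induction on $k$ shows that at $n_k$ we have $m_3\ge0.9\cdot2^k$, while the debt and the content of $\cS$ are $O(2^{2k/3})$. The constants do not deteriorate, because \eqref{e:debt} and Lemma~\ref{l:drain} forget the initial values.

After the last of these times, $\zeta$ vanishes for $10L^4$ steps, except with probability $10L^{-16}$. The debt and $f_\cS$ then become zero within $O(L^{8/3})$ steps, long before $m_3$ is exhausted. So the run starts with $f_\cS=0$, and its first $R$ steps are good. By Lemma~\ref{l:reg}, the dyadic windows from its start are all regular, except with probability $O(1/L)$.
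\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\noindent{\it The machine does not halt.} Start with $m_3=M_0$ large and all other buffers empty. Let $M_1,M_2,\dots$ be the sizes of the successive launches. We stop if a window is irregular, or if a size falls below the threshold $M_*$ required by Lemma~\ref{l:cycle}. Since $7^{-1/3}+0.01\cdot9^{1/3}<0.6$,
\[
\mathbb E\bigl[M_j^{-1/3};\ \text{launch $j$ is reached}\bigr]\le0.6^{\,j}M_0^{-1/3}.
\]
By Lemma~\ref{l:reg} and Markov's inequality, the probability of ever stopping is at most
\[
(1+M_*^{1/3})\,M_0^{-1/3}\sum_{j\ge0}0.6^{\,j},
\]
which is less than $1$ for large $M_0$. With positive probability the network therefore never empties. Being irreducible, it is transient.

\medskip\noindent{\it The machine halts.} Let $X$ be the total data content plus $e_0$. This is a function of the state, and the sets $\{X\le K\}$ are finite. Start from any state with $X$ large. We claim that if an initial window of $O(X)$ steps is regular, then it contains either a state in which this function is at most $X/4$, or a launch whose size is of order $X$.

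By \eqref{e:debt}, the bad steps are sparse after $O(X)$ steps. As long as $\cS$ has content at least $1$, the register $m_1$ is drained by \eqref{e:modes}. After $O(X)$ steps it is thus unflagged outside a sparse set, and then $\cS$ is drained. So $\cS$ falls below $1$ within $O(X)$ steps. From then on the mode is load as long as $m_3\ge1$. We reach a state with $m_1=O(X)$ and with the debt and all other contents $O(X^{2/3})$. If $m_1\le X/10$, the first alternative holds by Proposition~\ref{p:emu}(d). Otherwise a run and an erase period follow, as in Lemma~\ref{l:cycle}, and the second alternative holds.

In the second case we let $k$ further cycles pass. For fixed $k$ and large $X$ all their sizes exceed $M_*$. Each cycle multiplies the expected size by at most $1/7+0.01\cdot9<1/4$. We fix $k$ so that the expected final size is at most $X/10$.

Let $\tau$ be the time at which this procedure ends. If one of the windows is irregular, we end it with that window. For a constant $C$ of the network we have $\tau\le CX$. Irregularity has probability $o(1)$ as $X\to\infty$, and $X(\tau)/X$ has a bounded second moment by Proposition~\ref{p:emu}(a), (b) and (d). Therefore
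\[
\mathbb E\,X(\tau)\le X/2\qquad\text{whenever }X>K,
\]
for a suitable $K$. Iterating with the strong Markov property, the expected time to reach the finite set $\{X\le K\}$ is at most $2CX$. From a state in this set, the next jump leads to one of finitely many states. Hence the network is positive recurrent. \qed

\subsection{Proofs of the corollaries}

For Corollary~\ref{c:node}, replace each saturated node of the network for $\MM$ by a buffered node with $\lambda_i=2\mu_i$. Its queue grows linearly almost surely. Given $\delta>0$, there is thus a time $t$ such that, with probability at least $1-\delta$, none of these queues is empty after $t$. On this event the other nodes evolve, in the natural coupling, as in the original network started from their state at time $t$. Their queues are therefore all tight if $\MM$ halts. If it does not halt, their sum tends to infinity and at least one of them is not tight. A test for single nodes would thus decide the halting problem.

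Corollary~\ref{c:formula} follows from Theorem~\ref{t:main}, because the truth of such a formula at a rational point is decidable \cite{Tarski}. \qed

\section{Conclusion}\label{s:conc}

The stability of a finite CSMA network with buffer dynamics cannot be determined by any algorithm, although the protocol has constant rates and all input processes are memoryless. Exact conditions must therefore be confined to special graphs or special rates. A theory for general graphs has to be approximate or asymptotic, as the mean-field approach of \cite{CBLW} is.

Our networks have three special features. The graph depends on the machine, the rates span many orders of magnitude, and the control nodes are saturated or overloaded. We have not shown that positive recurrence of the \emph{entire} network is undecidable when all nodes are buffered. It is also open whether stability becomes decidable when all nodes have the same back-off and transmission rates.

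\appendix
\section{Extended proofs}\label{s:app}

We prove Proposition~\ref{p:emu}. In this appendix, constants in $O(\cdot)$ may depend on the devices but not on $L$. Put $D=5L^2$.

\subsection{Construction of the network}

\noindent{\it The automaton.} We use a finite automaton whose states are called \emph{probes}. A probe specifies a device (or none), a set of written columns, and possibly a level to be tested. A test has two successors, for the answers ``empty'' and ``nonempty''. Every other probe has one. The automaton stores the flags and the countdown, and repeats \emph{rounds} consisting of
\begin{enumerate}
\item $L^2$ probes without a device;
\item for each device with order $(a,W)$, a series of $\lfloor aL\rfloor$ probes of this device with written columns $W$;
\item for each level, a series of $\lfloor L^{3/4}\rfloor$ tests, with no written columns.
\end{enumerate}
At the end of a round, a flag is set to $0$ exactly when one of its tests answered ``empty'', and the countdown is updated. Every state of the automaton belongs to some position in a round.

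\medskip\noindent{\it Nodes.} For each probe $\theta$ there are saturated \emph{state nodes} $\theta^0,\theta^1,\theta^2,\theta^3$ of colors $0,1,2,3$. A test has a further state node $\theta^-$ of color $3$. Colors are taken modulo $4$. We draw arrows $\theta^0\to\theta^1\to\theta^2\to\theta^3$ and $\theta^2\to\theta^-$. From $\theta^3$ an arrow leads to the color-$0$ node of the next probe, for the answer ``nonempty'' if $\theta$ is a test. From $\theta^-$ an arrow leads to the corresponding node for the answer ``empty''. For each color $c$ there are also a saturated \emph{shield} $h_c$ and a buffered \emph{pulse node} $p_c$.

\medskip\noindent{\it Edges.}
\begin{itemize}
\item Two state nodes are adjacent unless an arrow joins them. So at most two are active at a time.
\item The shield $h_c$ is adjacent to $p_c$ and to the state nodes of color $c$.
\item The node $p_c$ is adjacent to the other pulse nodes and to the state nodes of colors $c+1$ and $c+2$. The node $p_0$ is also adjacent to all data nodes.
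\item A data node is adjacent to all state nodes, except $\theta^1,\theta^2,\theta^3$ for the probes $\theta$ of its device. For a reservoir the exception is limited to probes that do not write its column.
\item Each reservoir is adjacent to its filler.
\end{itemize}

\noindent{\it Rates.} One unit of content is $2LN$ packets. State nodes have $\mu=1$ and back-off rate $\bar\nu$, except that $\theta^-$ has back-off rate $\bar\nu_j$ if $\theta$ tests level $j$. Pulse nodes have $(\lambda,\mu,\nu)=(\alpha,\beta,\nu_p)$. Shields and reservoirs have $(\mu_i,\nu_i)=(N,\sigma_iN)$. The other data nodes have
\[
\mu_i=N(1+1/\sigma_i),\qquad\nu_i=N(1+\sigma_i),\qquad\text{so that}\qquad1/\mu_i+1/\nu_i=1/N .
\]
A data node with inflow $a_i$ has $\lambda_i=a_iN/(2L)$. Registers have the same $\sigma_i$ as bases. With an auxiliary constant $\delta$, we choose the integers
\[
1/\delta,\ \alpha,\ \beta,\ \bar\nu,\ \bar\nu_3,\ \sigma_{A_x},\ \sigma_{r_x},\ \bar\nu_2,\ \sigma_{A_y},\ \sigma_{r_y},\ \bar\nu_1,\ \sigma_B,\ \sigma_h,\ \nu_p,\ N
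\]
in this order, each large in terms of $L$ and its predecessors. An event is \emph{likely} if it fails with probability at most $L^{-21}$. We need $O(1)$ such events per step.

We will repeatedly use the following bound. Let $J_i$ be the time, within an interval of length $2D$, during which a shield or data node $i$ is idle, is unblocked and has a packet. Its expected number of activations is $\nu_i\,\mathbb EJ_i$, and is at most $2D\mu_i+1$. Hence
\begin{equation}\label{e:idle}
\mathbb E J_i\le3D/\sigma_i .
\end{equation}

\subsection{The conservation law}

The base and the fillers of a bank have the same neighbors outside the bank. Let $U(t)$ be the time up to $t$ during which none of these neighbors is active. The reservoirs are also adjacent to all of them.

Consider a filler $A$ with reservoir $r$. The time $U(t)$ is the sum of four parts: the transmission time of $r$, the transmission time of $A$, the time $A$ spends backing off with a packet, and the time $I_A(t)$ during which $A$ is idle, unblocked and empty. Let $S_i(t)$ count the activations of node $i$. Up to martingales and $O(1/N)$, the first three parts equal $S_r/\mu_r$, $S_A/\mu_A$ and $S_A/\nu_A$. Their sum is $(S_r+S_A)/N$. Therefore
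\begin{equation}\label{e:cons}
\frac{(Q_A+Q_r)(t)-(Q_A+Q_r)(0)}{N}=\frac{4t}{2L}-U(t)+I_A(t)+\text{martingale}+O(1/N),
\end{equation}
where the martingale has variance $O(t/N)$. The same identity holds for the base, without a reservoir, and for a register, with $4$ replaced by $1$.

When we subtract the identity for the base, the arrival terms and $U(t)$ cancel exactly. The terms $I_A$ and $I_B$ are constant while $A$ and $B$ are nonempty. This proves (c).

\subsection{The state nodes follow the automaton}

Start from any state and consider an interval of length $2D$. We stop early if the pulse nodes have transmitted for a total time $\delta$.

First, it is likely that a state node of color $c$ activates only while $p_c$ transmits. At any other time when it is able to activate, $h_c$ is idle and unblocked. By \eqref{e:idle}, the expected number of such activations tends to zero as $\sigma_h$ grows. It follows that no predecessor of an active state node activates, since a node of color $c$ blocks $p_{c-1}$.

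Second, pulse nodes are not delayed by shields and data nodes. These have rates of order $N$. From any state, the expected time within the next $2/N$ during which they are all idle is at least $c_0/N$, where $c_0>0$ depends only on the $\sigma_i$ and the devices. A nonempty pulse node that is not blocked by a state node or a pulse node thus waits for an expected time $O(1/(c_0\nu_p))$. There are $O(\beta D)$ such waits on average, so their expected total tends to zero as $\nu_p$ grows.

Now let a state node $w$ of color $c$ be the only active one. It does not block $p_{c+1}$. While $p_{c+1}$ transmits, the shield $h_{c+1}$ and the other pulse nodes are idle. So are the data neighbors of the successor of $w$ other than $\theta^-$: they are blocked by $w$ if $c\ne3$, and by $p_0$ if $c=3$. This successor therefore activates at rate $\bar\nu$, which is much larger than $\beta$. In the same way, if no state node is active, a transmission of $p_0$ starts one.

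Packets reach $p_{c+1}$ at rate $\alpha$, and the expected number of terminations of state nodes is $O(D)$. Hence the expected total time with fewer than two active state nodes is at most $2\delta$, up to the first termination of a lone state node. The probability of such a termination is then at most $2\delta$ as well.

The likely evolution is thus as follows. The \emph{phase} of a state node $w$ begins when its predecessor terminates. A successor of $w$ then activates almost at once, and is replaced almost at once whenever it terminates. The phase ends when $w$ terminates, and the successor then present takes over. The phase lengths are independent exponential variables with mean $1$.

\subsection{Rounds are nominal}

Consider a round that evolves in this way. In a probe $\theta$ that is not a test, the device is unblocked during the phases of $\theta^1$ and $\theta^2$, apart from its written reservoirs. In a test it is unblocked throughout the phase of $\theta^1$, and during the phase of $\theta^2$ whenever $\theta^-$ is inactive. At all other times it is blocked, except for a total time that is likely to be below $1$.

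By Chernoff bounds, the following is likely. The first part of the round lasts $4L^2+O(L^{1.1})$ and the rest lasts $O(L)$. A device with order $(a,W)$ is unblocked for a time $2aL+O(L^{0.6})$ in the second part, and for a time $O(L^{3/4})$ in the third. In multiples of $N$ packets, a node with inflow $a_i$ receives $2a_iL+O(L^{0.1})$ in the first part and $O(1)$ in the rest.

By \eqref{e:cons}, an unblocked column loses $N$ packets per unit time, except when $I_A$ increases. By \eqref{e:idle}, the time during which the column is idle although an unwritten reservoir has a packet is negligible. In that time the filler activates $O(DN\sigma_A/\sigma_r)$ times on average, which is negligible compared with $N$. So a nonempty unwritten reservoir receives essentially all the service, and service is lost only when there is nothing to serve. After division by $2L$, the contents are within $O(L^{-0.4})$ of the nominal result at the end of the second part, and within $O(L^{-1/4})\le\eps$ at the end of the round.

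\medskip\noindent{\it No false answer ``empty''.} When a node $\theta^-$ for level $j$ is able to activate, all nodes of the device are idle and unblocked. Every node $i$ of the level has $\sigma_i$ chosen after $\bar\nu_j$. By \eqref{e:idle}, it is likely that $\theta^-$ never activates while such a node has a packet. A level of nominal content at least $\eps$ is nonempty throughout the tests, so it is flagged.

\medskip\noindent{\it Emptiness is detected.} Suppose that level $j$ has nominal content zero. The first half of its tests removes the remaining $O(L^{0.6})N$ packets. Each later test thus starts with at most $N/2$ packets in each column of the level. We show that such a test answers ``empty'' with conditional probability at least $1/20$.

With probability $e^{-1}$ the phase of $\theta^1$ lasts at least $1$. By \eqref{e:cons}, the columns of the level are then reduced to a negligible size, and they stay so while they are unblocked. Let $b=1/(10\bar\nu)$, and consider the first $b$ time units of the next transmission of $p_3$. With probability at least $0.8$, this transmission continues and $\theta^3$ does not activate during that time.

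By \eqref{e:cons}, the columns of the level are all idle for at least half of this period, with probability close to $1$. The later columns evolve independently of them. From any state, they are all idle $1/N$ time units later with probability at least $c_j>0$, where $c_j$ depends only on the $\sigma_i$ of these later columns. For large $N$ the whole device is therefore idle for a time at least $c_jb/4$, with probability close to $1$. Since $\bar\nu_j$ is chosen after $c_j$ and $b$, the node $\theta^-$ activates before $\theta^3$ with probability at least $1/2$. With probability $1/2$ it then outlives $\theta^2$.

As $e^{-1}/4>1/20$, the claim follows. It is thus likely that at least one test answers ``empty''. This completes the proof that the round is a clean step.

\subsection{Steps and debt}

A \emph{completion} is a termination of a color-$3$ node that starts the phase of the first node of a round. Let $P_n$ be the backlog of the pulse nodes at $t_n$, and let $C$ be a large constant depending on the devices. Call $t_n$ \emph{ready} if $n\ge1$, it is a completion, and $P_n\le C\alpha D$. The flags and the countdown are read from the automaton at ready times, and are arbitrary otherwise.

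If $t_n$ is ready, $t_{n+1}$ is the next completion. If not, it is the first completion after $t_n+D$. In both cases it is capped at $t_n+2D$. Put
\[
\Xi_n=1+\frac{\text{arrivals and activations at data nodes in step }n}{ND}+\frac{\text{arrivals at pulse nodes in step }n}{\alpha D}.
\]
By comparison with Poisson variables, $\mathbb E[e^{2\Xi_n}\mid\FF_n]=O(1)$, and $\Xi_n\le C$ is likely. The cost of the step is at most $3L\,\Xi_n$.

Say that step $n$ \emph{succeeds} if $\Xi_n\le C$ and one of the following holds:
\begin{itemize}
\item $t_n$ is ready, the step is clean, and $t_{n+1}$ is ready;
\item $t_n$ is not ready, and either $t_{n+1}$ is ready or $P_{n+1}\le P_n-C\alpha D$.
\end{itemize}
We claim that failure has conditional probability at most $L^{-20}$.

If the pulse nodes transmit for a total time $\delta$ during the step, they are likely to send at least $\beta\delta/2\ge10C\alpha D$ packets. From a ready time there are not that many packets. From any other time this gives the required decrease of the backlog.

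If they transmit for less, the two preceding subsections apply. A completion occurs before the cap, and the step is clean if $t_n$ was ready. Each pulse node is free of blocking state nodes for a time greater than $1$. It must therefore have been empty at some moment, since otherwise the pulse nodes would have transmitted for longer than $\delta$. Hence $P_{n+1}\le C\alpha D$, and the claim is proved.

Let $Y_n=0$ if $t_n$ is ready, and $Y_n=1+\lceil P_n/(C\alpha D)\rceil$ otherwise. Let $k_n=(R+1-j_n)^+$, where $j_n$ is the number of consecutive steps immediately before $t_n$ that started at a ready time and succeeded. Define
\[
e_n=3CL\bigl((R+2)Y_n+k_n\bigr),\qquad\zeta_n=L^2\,\Xi_n\,\mathbf 1\{\text{step $n$ fails}\}.
\]
A successful step with $e_n>0$ lowers $Y_n$, or else lowers $k_n$ and keeps $Y_n=0$. It therefore lowers the debt by at least $3CL$, which covers its cost. A failed step raises the debt by $O(LR\,\Xi_n)$, and for large $L$ the variable $\zeta_n$ covers both this rise and the cost. This proves (a). The Cauchy--Schwarz inequality gives $\mathbb E[e^{\zeta_n/L^2}\mid\FF_n]\le1+O(L^{-10})$, which proves (b). Part (d) is immediate from the definition of $e_n$. \qed

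\begin{thebibliography}{99}
\small
\bibitem{BKMS} R. Boorstyn, A. Kershenbaum, B. Maglaris, V. Sahin. Throughput analysis in multihop CSMA packet radio networks. \emph{IEEE Trans. Commun.} 35, 1987.
\bibitem{BMP} C. Bordenave, D. McDonald, A. Proutiere. Asymptotic stability region of slotted Aloha. \emph{IEEE Trans. Inf. Theory} 58, 2012. arXiv:0809.5023.
\bibitem{CBLW} F. Cecchi, S. Borst, J. van Leeuwaarden, P. Whiting. Mean-field limits for large-scale random-access networks. \emph{Stochastic Systems} 11, 2021. arXiv:1611.09723.
\bibitem{Down} D. Down. On the stability of polling models with multiple servers. \emph{J. Appl. Probab.} 35, 1998.
\bibitem{G02} D. Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.} 27, 2002.
\bibitem{GK09} D. Gamarnik, D. Katz. On deciding stability of multiclass queueing networks under buffer priority scheduling policies. \emph{Ann. Appl. Probab.} 19, 2009.
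\bibitem{GK15} D. Gamarnik, D. Katz. The stability of the deterministic Skorokhod problem is undecidable. \emph{Queueing Systems} 79, 2015.
\bibitem{JW} L. Jiang, J. Walrand. A distributed CSMA algorithm for throughput and utility maximization in wireless networks. \emph{IEEE/ACM Trans. Netw.} 18, 2010.
\bibitem{LK} R. Laufer, L. Kleinrock. The capacity of wireless CSMA/CA networks. \emph{IEEE/ACM Trans. Netw.} 24, 2016.
\bibitem{LuK} S. Lu, P. R. Kumar. Distributed scheduling based on due dates and buffer priorities. \emph{IEEE Trans. Automat. Control} 36, 1991.
\bibitem{Mayr} R. Mayr. Undecidable problems in unreliable computations. \emph{Theoret. Comput. Sci.} 297, 2003.
\bibitem{Minsky} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{RS} A. Rybko, A. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. \emph{Probl. Inf. Transm.} 28, 1992.
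\bibitem{SS} S. Shneer, A. Stolyar. Stability conditions for a discrete-time decentralised medium access algorithm. \emph{Ann. Appl. Probab.} 28, 2018. arXiv:1707.01548.
\bibitem{SCWB} D. Soloveichik, M. Cook, E. Winfree, J. Bruck. Computation with finite stochastic chemical reaction networks. \emph{Natural Computing} 7, 2008.
\bibitem{Tarski} A. Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\bibitem{VBLP} P. van de Ven, S. Borst, J. van Leeuwaarden, A. Proutiere. Insensitivity and stability of random-access networks. \emph{Perform. Eval.} 67, 2010.
\end{thebibliography}

\end{document}
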